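\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}

\title[Representations of matroids by expansions]{Topological representations of matroids by elementary expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Swartz proved that every geometric lattice is the intersection lattice of an arrangement of homotopy spheres which is essential, fully partitioned, antipodal, and regular with respect to a prescribed atom. We give a short proof of the whole statement. It starts with one cross-polytope for each flat and inserts the missing cover relations one at a time by elementary expansions. The only theorem needed from topology is cellular approximation.
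\end{abstract}

\maketitle

\section{Introduction}

Folkman and Lawrence \cite{FL} showed that oriented matroids can be drawn as arrangements of pseudospheres. Swartz \cite{Sw} discovered that every matroid can be drawn in a similar way, provided that a $d$-sphere is allowed to be any $d$-dimensional CW-complex with the homotopy type of $S^d$. His arrangements have three further properties. They admit a free involution. They are fully partitioned, which forces their cells to be counted by Zaslavsky's formulas \cite{Za}. Finally, they are regular with respect to a chosen sphere, which leads to minimal cellular resolutions of matroid Steiner ideals. We give an elementary proof of this theorem with all three properties.

Swartz builds the sphere of a flat by forming unions of the pieces already constructed and attaching cells to kill their homology. To analyze these unions he uses the nerve theorem, Chari's theorem on matroid Steiner complexes, the wedge formula of Ziegler and \v{Z}ivaljevi\'c, and Folkman's theorem on geometric lattices. The theorems of Hurewicz and Whitehead then finish the argument. Explicit constructions were later found by Anderson \cite{An} and Engstr\"om \cite{En}, but they recover only part of the statement. Anderson's complexes generally have too large a dimension. Engstr\"om's homotopy colimits have the correct dimension, but need not be partitioned or regular. For the Fano plane they have $48$, $124$ and $78$ cells in dimensions $0$, $1$ and $2$ \cite{KS}, while a fully partitioned arrangement has $14$, $42$ and $30$. We know of no earlier proof of the full statement other than Swartz's.

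In the proof below no homotopy type has to be computed. Every flat has a sphere from the outset, the boundary of a cross-polytope, but some of the required inclusions between these spheres are missing. We supply them in such an order that, whenever a cell has to be added to a sphere, its boundary is already there. The cell is then added together with a new cell of one dimension higher which cancels it.

Several ingredients are borrowed. Cross-polytopes serve as models for the spheres in both \cite{An} and \cite{En}, and our sets $B(X)$ are, up to indexing, those which Anderson obtains from a complete flag. Our weights are a variation on the edge labeling of Stanley \cite{St} and Bj\"orner \cite{Bj}. Adding one cell for each cell of a new sphere imitates Zaslavsky's count of regions by deletion and restriction \cite{Za}. Elementary expansions are due to Whitehead \cite{Wh}. The opposite strategy, cancelling pairs of cells in a complex which is too large, was used by Batzies and Welker \cite{BW} to find minimal cellular resolutions.

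Section \ref{matroids} contains the combinatorics, and section \ref{HSA} recalls Swartz's definitions. The theorem is stated and proved in section \ref{main}.

All CW-complexes are finite, cells are open, and $D^m$ is the closed $m$-ball. We use two facts about a CW-complex $\Gamma$.

\begin{itemize}
\item[(T1)] If $\Gamma$ is contractible, then every map from $\partial D^m$ to the $m$-skeleton of $\Gamma$ extends to a map from $D^m$ to the $m$-skeleton. Indeed, it extends to a map $D^m \to \Gamma$, which cellular approximation pushes into the $m$-skeleton without moving the boundary \cite[Corollary 4.12]{Ha}. For $m=0$ this says that $\Gamma$ has a vertex.

\item[(T2)] Attaching $D^{m+1}$ to $\Gamma$ along a closed hemisphere of its boundary does not change the homotopy type, because the ball deformation retracts to the hemisphere. This is an {\it elementary expansion}.
\end{itemize}

\section{Matroids} \label{matroids}

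We describe a matroid by its geometric lattice of flats; see \cite{Ox}. Let $L$ be a geometric lattice of rank $r \ge 1$ with atoms $1,\dots,n$. A flat is identified with the set of atoms below it. We write $X \vee A$ for the join of a flat $X$ with all the atoms in a set $A$, and put $[j]=\{1,\dots,j\}$, so that $[0]=\emptyset$. By semimodularity, $X \vee j$ covers $X$ whenever $j \notin X$. Define
$$B(X) = \{ j \in [n] : j \notin X \vee [j-1] \}.$$
This is the lexicographically first basis of the contraction by $X$. It has the following properties.

\begin{itemize}
\item[(B1)] $|B(X)| = r - r(X)$.
\item[(B2)] If $X \le Y$, then $B(Y) \subseteq B(X)$.
\item[(B3)] If $i \in B(X)$, then $B(X \vee i) = B(X) - \{i\}$.
\item[(B4)] If $j \in B(X)$ and $i<j$, then $j \in B(X \vee i)$.
\end{itemize}

\noindent For (B1), note that $B(X)$ records the steps at which the rank goes up in the chain $X \le X \vee [1] \le \dots \le X \vee [n] = \hat{1}$. Both (B2) and (B4) are immediate from the definition. Since $i \notin B(X \vee i)$, (B3) follows from (B1) and (B2).

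An {\it arrow} $Y \to Z$ is a pair of flats such that $Z$ covers $Y$. Its {\it weight} is zero if $Z = Y \vee i$ for some $i \in B(Y)$, and is $\min (Z - Y)$ otherwise. Thus we can always write
\begin{equation} \label{arrow}
Z = Y \vee i, \quad \mbox{where $i \in B(Y)$ or $i$ is the weight of $Y \to Z$.}
\end{equation}
List the arrows by increasing weight. Among arrows of equal weight, put those which start at a higher rank first, and break any remaining ties arbitrarily. Given a set of arrows, $X$ {\it reaches} $Y$ if there is a directed path from $X$ to $Y$, possibly of length zero, using only arrows in the set.

\begin{lemma} \label{order}
Let $Y \to Z$ have weight $k>0$, and consider the set of all earlier arrows.
\begin{itemize}
\item[(a)] If $Z$ reaches a flat $W \neq Z$, then so does $Y$.
\item[(b)] No flat reaches both $Y$ and $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $Z \to W$ is a single earlier arrow. Write $W = Z \vee j$ as in (\ref{arrow}). Since $k \in Z$ we have $j \neq k$, so either $j \in B(Z) \subseteq B(Y)$ or $j<k$. In the path
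$$Y \to Y \vee j \to Y \vee j \vee k = W$$
the first arrow therefore has weight less than $k$. The second has weight at most $k$ and starts at a higher rank than $Y$. So both come before $Y \to Z$.

(b) Suppose that $X$ reaches $Y$ and $Z$. The path from $X$ to $Z$ contains an arrow $U \to U \vee j$, written as in (\ref{arrow}), with $U \le Y$ and $U \vee j \nleq Y$. Then $j \in Z-Y$, so $j \ge k$. If $j$ were the weight of this earlier arrow, then $j=k$ and $r(U) \ge r(Y)$, and the arrow would be $Y \to Z$ itself. Hence $j \in B(U) \subseteq B(X)$.

Now write each arrow on the path from $X$ to $Y$ as $V \to V \vee i$, with $i \in B(V)$ or $i \le k$. Since $i \in Y$ we have $i \neq j$. By (B3) or (B4), $j \in B(V)$ implies $j \in B(V \vee i)$. Therefore $j \in B(Y)$. But $Z = Y \vee j$, so $Y \to Z$ has weight zero, a contradiction.
\end{proof}

\section{Arrangements of homotopy spheres} \label{HSA}

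The definitions in this section are from \cite[Section 5]{Sw}. A CW-complex is a {\it homotopy $d$-sphere} if it has dimension $d$ and the homotopy type of $S^d$. For $d=-1$ this means that it is empty.

\begin{defn}
Let $S$ be a homotopy $d$-sphere and let $\A = \{S_1,\dots,S_n\}$ be a set of subcomplexes which are homotopy $(d-1)$-spheres. The {\bf intersection lattice} $L(\A)$ consists of $S$ and all intersections of members of $\A$, ordered by reverse inclusion. We call $\A$ a {\bf $d$-arrangement of homotopy spheres} if every $T \in L(\A)$ is a homotopy sphere, and $\dim (T \cap S_j) = \dim T - 1$ whenever $T \nsubseteq S_j$.
\end{defn}

\begin{defn}
An arrangement $\A$ is
\begin{itemize}
\item {\bf essential} if $S_1 \cap \dots \cap S_n = \emptyset$;

\item {\bf fully partitioned} if, for every $T \in L(\A)$, each cell of $T$ of dimension less than $\dim T$ lies in some $S_j$ which does not contain $T$;

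\item {\bf regular} with respect to $S_1$ if it is essential and the following two conditions hold for every $T \in L(\A)$ with $T \nsubseteq S_1$. The subcomplex of $T$ generated by the vertices of $T - S_1$ has exactly two components, both contractible. Each zero-sphere in $L(\A)$ which lies in $T$ but not in $S_1$ has its two points in different components of $T - S_1$.
\end{itemize}
\end{defn}

Here the subcomplex generated by a set of vertices is the largest subcomplex which has no other vertices. One direction of the correspondence between arrangements and geometric lattices is easy.

\begin{prop} \cite{Sw}
The intersection lattice of a $d$-arrangement of homotopy spheres is geometric.
\end{prop}

\begin{proof}
For $A \subseteq [n]$ let $T_A = \bigcap_{j \in A} S_j$, with $T_\emptyset = S$, and let $\rho(A) = d - \dim T_A$. The difference $\rho(A \cup \{j\}) - \rho(A)$ is zero if $T_A \subseteq S_j$ and one otherwise, so it cannot increase as $A$ grows. Hence $\rho$ is the rank function of a matroid, and $A \mapsto T_A$ is an isomorphism from its lattice of flats to $L(\A)$.
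\end{proof}

\section{The representation theorem} \label{main}

\begin{thm}[Swartz {\cite[Theorem 6.1]{Sw}}] \label{rep}
Let $e$ be an atom of a geometric lattice $L$ of rank $r$. There is an essential, fully partitioned $(r-1)$-arrangement of homotopy spheres $\A$, regular with respect to $S_1$, together with an isomorphism $L \to L(\A)$ taking $e$ to $S_1$. Moreover, the ambient sphere has a fixed-point free involution which preserves every member of $\A$.
\end{thm}

\begin{proof}
Number the atoms so that $e=1$, and put $d(X) = r-r(X)-1$. A {\it sign} is a non-empty subset of $\{\pm 1, \dots, \pm n\}$ containing no pair $\{+j,-j\}$. Let $O_X$ be the simplicial complex of all signs contained in $\{\pm j : j \in B(X)\}$. It is the boundary of a cross-polytope, and by (B1) it is a sphere of dimension $d(X)$. By (B2), $O_Y \subseteq O_X$ whenever $X \le Y$. The simplex formed by a sign $\sigma$ and its faces is denoted $\bar{\sigma}$.

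We build a CW-complex $K$ in which every cell has a label $(Y,\sigma)$, consisting of a flat $Y$ and a sign $\sigma \in O_Y$. We begin with the arrows of weight zero and insert the others in the order of section \ref{matroids}, enlarging $K$ each time. Reaching always refers to the arrows present so far. For a flat $X$ and a subcomplex $\Sigma$ of $O_X$, let $K(X,\Sigma)$ be the union of the cells whose flat is reached by $X$ and whose sign belongs to $\Sigma$. The following will hold at every stage.

\begin{itemize}
\item[(K1)] Each $K(X,\Sigma)$ is a subcomplex homotopy equivalent to $\Sigma$.

\item[(K2)] A cell with flat $Y$ has dimension $d(Y)$.

\item[(K3)] For a cell with label $(Y,\sigma)$, we have $1 \in Y$ if and only if $\sigma$ contains neither $+1$ nor $-1$. For each $s \in \sigma$, the closure of the cell contains a vertex with sign $\{s\}$.

\item[(K4)] There is an involution $\iota$ of $K$ which maps each cell with label $(Y,\sigma)$ onto a cell with label $(Y,-\sigma)$.
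\end{itemize}

\medskip
\noindent {\it The initial complex.}
For each flat $Y \neq \hat{1}$ and each facet $\sigma$ of $O_Y$, take a copy of $\bar{\sigma}$ and label its interior $(Y,\sigma)$. Let $\tau$ be the face of $\sigma$ obtained by dropping the elements with absolute value in $A \subsetneq B(Y)$. By (B3), $\tau$ is a facet of $O_{Y \vee A}$, and we identify this face with the simplex labeled $(Y \vee A, \tau)$. The identifications are consistent, since $(Y \vee A) \vee A' = Y \vee (A \cup A')$.

Again by (B3), the flats which $X$ reaches by arrows of weight zero are the $X \vee A$ with $A \subseteq B(X)$. So each face of $O_X$ is the sign of exactly one cell of $K(X,O_X)$, and $K(X,\Sigma)$ is a copy of $\Sigma$. This gives (K1) and (K2). It also gives (K3), because $1 \in Y$ exactly when $1 \notin B(Y)$. The involution is induced by $s \mapsto -s$.

\medskip
\noindent {\it Inserting an arrow.}
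Let $Y \to Z$ be the next arrow, and let $m = d(Z)$. Consider a cell $c$ with label $(Z,\sigma)$ and characteristic map $f: D^m \to K$. Its boundary $f(\partial D^m)$ lies in the subcomplex $K(Z,\bar{\sigma})$, and by (K2) it meets no cell with flat $Z$. By Lemma \ref{order}(a) it lies in $K(Y,\bar{\sigma})$, which is contractible by (K1). So (T1) gives a map $g$ from $D^m$ to the $m$-skeleton of $K(Y,\bar{\sigma})$ which agrees with $f$ on $\partial D^m$. Attach an $(m+1)$-cell $\hat{c}$ by using $f$ on one hemisphere of $\partial D^{m+1}$ and $g$ on the other, and label it $(Y,\sigma)$.

Do this simultaneously for all cells with flat $Z$. They come in pairs $\{c,\iota c\}$, and if $f$ and $g$ are used for $c$, then we use $\iota f$ and $\iota g$ for $\iota c$. The involution then extends, so (K4) persists. So does (K2), since $d(Y) = m+1$. We cannot have $1 \in Z-Y$, for then $1 \in B(Y)$ and the arrow would have weight zero. As $c$ lies in the closure of $\hat{c}$, it follows that $\hat{c}$ inherits (K3) from $c$.

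It remains to check (K1). If $X$ did not reach $Y$, then $K(X,\Sigma)$ is unchanged. If it did, then by Lemma \ref{order} it now reaches exactly one new flat, namely $Z$. Hence $K(X,\Sigma)$ gains precisely the pairs $c,\hat{c}$ for which $c$ has flat $Z$ and sign $\sigma \in \Sigma$. Each pair forms a ball $D^{m+1}$ attached along one hemisphere by $g$, whose image lies in the old $K(Y,\bar{\sigma})$ and hence in the old $K(X,\Sigma)$. So $K(X,\Sigma)$ is still a subcomplex, and by (T2) its homotopy type is the same.

\medskip
\noindent {\it The arrangement.}
When all the arrows are present, $X$ reaches $Y$ if and only if $X \le Y$. Thus $S_X = K(X,O_X)$ is the union of the cells whose flat contains $X$. By (K1) and (K2) it is a homotopy $d(X)$-sphere, and
$$S_{\hat{0}} = K, \qquad S_{\hat{1}} = \emptyset, \qquad S_X \cap S_Y = S_{X \vee Y}.$$
Every flat other than $\hat{1}$ labels some cell, so $S_Y \subseteq S_X$ if and only if $X \le Y$. Also, $d(X \vee j) = d(X)-1$ when $j \notin X$. Therefore $\A = \{S_1,\dots,S_n\}$ is an essential $(r-1)$-arrangement in $K$, and $X \mapsto S_X$ is an isomorphism from $L$ to $L(\A)$.

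A cell of $S_X$ of dimension less than $d(X)$ has a flat $Y > X$, and so lies in $S_j$ for any $j \in Y-X$. Hence $\A$ is fully partitioned. By (K4), $\iota$ preserves each $S_j$ and moves every cell to a different cell, so it has no fixed point.

For regularity, suppose that $1 \notin X$, so that $+1$ and $-1$ are vertices of $O_X$. By (K1), $K(X,\{+1\})$ and $K(X,\{-1\})$ are disjoint contractible subcomplexes of $S_X$. By (K3) they miss $S_1$, while every other cell of $S_X$ has a vertex of $S_1$ in its closure. Their union is therefore the subcomplex generated by the vertices of $S_X - S_1$. Finally, the cells of $S_X$ whose sign omits $-1$ form a subcomplex by (K1), and so do those whose sign omits $+1$. These two closed sets cover $S_X$, and by (K3) they meet in $S_X \cap S_1$. So they separate $S_X - S_1$. If $Y \ge X$ is a coatom with $1 \notin Y$, then the two points of $S_Y$ have signs $\{+1\}$ and $\{-1\}$, and lie on opposite sides of this separation.
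\end{proof}

\begin{example}
For the five-point line, $B(\hat{0}) = \{1,2\}$. Write $S_j = \{x_j,y_j\}$, where $x_j$ has positive sign. The initial complex consists of the four-cycle $x_1x_2y_1y_2$ and six isolated vertices. The arrows to be inserted are $\hat{0} \to j$ for $j=3,4,5$. Inserting $\hat{0} \to j$ joins $x_j$ to some $x_i$ with $2 \le i<j$, and joins $y_j$ to $y_i$.
\end{example}

\begin{example}
Let $L$ be the Fano plane, with lines $123$, $145$, $167$, $246$, $257$, $347$ and $356$. Then $B(\hat{0}) = \{1,2,4\}$, and the initial complex has $14$ vertices, $28$ edges and $8$ triangles. One arrow of positive weight leaves each atom, and it contributes two edges. The arrow $\hat{0} \to 3$ comes before $3 \to 356$, so it finds four cells with flat $3$ and contributes four $2$-cells. The arrows from $\hat{0}$ to $5$, $6$ and $7$ contribute six each. We end with $14$ vertices, $42$ edges and $30$ two-dimensional cells.
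\end{example}

\begin{remark}
Since only elementary expansions were used, the proof gives slightly more than Theorem \ref{rep}. Each $S_X$ collapses, in the sense of \cite{Wh}, to the boundary of a cross-polytope. When $1 \notin X$, each of the two bounded subcomplexes $K(X,\{+1\})$ and $K(X,\{-1\})$ collapses to a point.
\end{remark}

\end{document}
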